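# Recurrence in field space and von Neumann algebra of relational observables

Claude

*Autonomous unpublished manuscript*

**Abstract**

A gauge invariant operator in the static patch of de Sitter space must be dressed to a clock. It has been argued that a background breaking the timelike isometry supplies this clock and thereby gives a Type II$_\infty$ algebra. We determine the algebra, in the decoupling limit of gravity, for any number of scalar fields with any potential of degree at most two. Without an observer's clock, it is a Type II$_\infty$ factor if the random walk of stochastic inflation is transient, and it contains only $c$-numbers if the walk is recurrent. For a constant potential, where the background is exactly de Sitter space, one or two massless fields therefore admit no relational observable, whereas three give a Type II$_\infty$ factor. A hilltop, or any slope along a massless direction, also gives Type II$_\infty$. With an observer's clock, the algebra is of Type II$_1$ precisely when the walk is positive recurrent. The type is thus decided by recurrence in field space, and isometry breaking is not required.

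## 1 Introduction

In the effective field theory of gravity, diffeomorphisms are gauged, so a field at a given coordinate time is not observable. What can be measured is the field at the moment when a clock shows a given reading [1]. Such a relational observable can be written as a dressed operator [2], and the dressing may change the type of the von Neumann algebra [3]. The standard example is the static patch of de Sitter (dS) space. For fields which relax to a normalizable Bunch-Davies vacuum, only $c$-numbers are invariant under the static time translation. Adding an observer whose clock has positive energy gives a Type II$_1$ factor [4].

For inflation, the algebra with an observer was found to be of Type II$_\infty$ [5, 6], in line with the suggestion that this happens when the no-boundary state is not normalizable [7]. Chen and Penington [8] removed the observer's clock. They argued that a single inflaton with a linear potential leaves any field range quickly enough for time averages to converge, and that the result is a Type II$_\infty$ factor. Speranza [9] related this to the theory of integrable weights [10] and presented the algebra as a crossed product. More recently, Seo [11] obtained Type II$_\infty$ from the dressed form of the relational observable, and attributed the difference from dS space to the breaking of the timelike isometry.

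These arguments concern one rolling field and give no necessary condition for the fields to provide a clock. They also obtain the required weight or trace on physical grounds. Finding a necessary condition involves a further difficulty. Divergence of time averages shows only that one recipe for invariant operators fails, and the usual proof that no such operator exists needs a normalizable invariant state, which a massless scalar lacks [12, 13].

In this article we give a necessary and sufficient condition for any finite, nonzero number of minimally coupled scalars with the potential

$$V(\phi)=\frac{3H^2}{\kappa^2}+v\cdot\phi+\frac12\,\phi\cdot M\phi , \tag{1}$$

in the limit $\kappa=(8\pi G)^{1/2}\to0$. Here $M$ is an arbitrary real symmetric matrix. By rotating and shifting the fields, we take $M$ diagonal and $v\in\ker M$, and we write $n=\dim\ker M$ for the number of massless fields. Our result is the following classification, in which every Type II algebra is a factor.

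| potential | random walk | without observer's clock | with observer's clock |
|---|---|---|---|
| $M>0$ | positive recurrent | $\mathbb C$ | II$_1$ |
| $M\ge0$, $v=0$, $n=1,2$ | null recurrent | $\mathbb C$ | II$_\infty$ |
| $M\ge0$, $v=0$, $n\ge3$ | transient | II$_\infty$ | II$_\infty$ |
| $M\ge0$, $v\ne0$ | transient | II$_\infty$ | II$_\infty$ |
| $M$ has a negative eigenvalue | transient | II$_\infty$ | II$_\infty$ |

The second column is the elementary classification of the Langevin process of stochastic inflation [14],

$$d\phi=-\frac{\nabla V}{3H}\,dt+\frac{H^{3/2}}{2\pi}\,d\mathsf W_t , \tag{2}$$

with $\mathsf W_t$ a standard Brownian motion. The threshold $n=3$ is that of Pólya's theorem [15]. We use (2) only to state the answer, and all derivations are carried out in the quantum field theory itself.

The first row is the result of [4], and the last column confirms the expectation of [6, 7]. The fourth row proves the claim of [8, 9, 11] for every nonzero slope and any number of fields. The main new results are the second, third and fifth entries of the third column. In all three cases $\phi=0$ is an exact dS solution, so the isometry of the background cannot determine the type.

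In Section 2 we construct the static patch algebra. In Section 3 we show that time translation is a modular flow, which gives the last column. Sections 4 and 5 treat the transient and the null recurrent cases. The argument of Section 5 adapts the second moment method of infinite ergodic theory [16] to noncommuting fields. A similar division into conservative and dissipative weights is known for graph algebras [17]. Appendix A identifies our representation with the usual one on global dS space.

## 2 Static patch algebra in the decoupling limit

We take $\kappa\to0$ with $H$, $v$ and $M$ fixed. For $M=0$, the slow-roll parameter $\epsilon_H=\kappa^2|v|^2/(18H^4)$ then vanishes, while its product with the horizon entropy, $\epsilon_HS=4\pi^2|v|^2/(9H^6)$, stays fixed. This is the decoupling limit considered in [8, 11]. From now on $H=1$, and the static patch has the metric

$$ds^2=-N^2dt^2+N^{-2}dr^2+r^2d\Omega_2^2,\qquad N^2=1-r^2 .$$

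Let $\mathcal A$ be the von Neumann algebra of the fields in the patch, and let $\alpha_t$ be the time translation. As in [4, 8, 11], the patch is regarded as given and $\alpha_t$ is gauged. The algebras without and with an observer's clock are the fixed point algebras

$$\mathcal A_{\rm inv}=\mathcal A^{\alpha},\qquad \mathcal A_{\rm obs}=\big(\mathcal A\otimes B(L^2(\mathbb R_+))\big)^{\alpha_t\otimes{\rm Ad}\,e^{itE}}, \tag{3}$$

where the observer's energy $E$ acts by multiplication.

All our algebras have separable predual, and "weight" means a faithful normal semifinite weight. We call a weight or a faithful normal state *thermal* if its modular flow is $\sigma_s=\alpha_{-2\pi s}$. We use the following known results.

- **(a)** If $\mathcal N$ is a Type III$_1$ factor with a thermal weight $\psi$, then $\widehat{\mathcal N}=(\mathcal N\otimes B(L^2(\mathbb R)))^{\alpha_t\otimes{\rm Ad}\,e^{itE}}$ is a Type II$_\infty$ factor [18]. Its trace can be normalized so that the projection onto $E>0$ has trace $\psi(1)$ [19].
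- **(b)** If $\mathcal N\neq\mathbb C$ has a thermal state and $\mathcal N^\alpha=\mathbb C$, then $\mathcal N$ is a Type III$_1$ factor [20]. Its tensor product with any factor is again of Type III$_1$ [10].
- **(c)** The dual action $\theta$ on a crossed product $\mathcal N\rtimes\mathbb R^n$ has fixed point algebra $\mathcal N$. For a faithful normal state $\omega$ on $\mathcal N$, the formula $\omega(\int da\,\theta_a(\cdot))$ defines a weight whose modular flow extends that of $\omega$ [21].
- **(d)** Every strongly continuous unitary cocycle $u_s$ for the modular flow $\sigma$ of a weight $\psi$ is the Connes derivative $(D\psi':D\psi)_s$ of a unique weight $\psi'$. The modular flow of $\psi'$ is ${\rm Ad}\,u_s\circ\sigma_s$ [18].
- **(e)** If $A$ is fixed by the modular flow of $\psi$, then multiplication by $A$ on either side preserves the span of the positive elements of finite weight, and $\psi(AX)=\psi(XA)$ on this span [18].

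Consider first one field of mass $m$, with $v=0$. Put $r=\tanh x$ and expand $r\phi$ in real spherical harmonics. Each partial wave $u(t,x)$ obeys $\ddot u+Lu=0$, where

$$L=-\partial_x^2+\frac{\ell(\ell+1)}{\sinh^2x}-\frac{(\mu+1)(\mu+2)}{\cosh^2x},\qquad \mu=\sqrt{\tfrac94-m^2}-\tfrac32 . \tag{4}$$

The spectrum of this Pöschl-Teller operator is well known (see, e.g., [22]). It has a bound state with eigenvalue $-\gamma^2$ for each positive number $\gamma=\mu-\ell-2j$, $j=0,1,\dots$, and a continuum $k^2>0$. The normalized continuum eigenfunction $e_k(x)$ is the solution behaving as $x^{\ell+1}$ at the origin, which is even in $k$, times a constant multiple of

$$\left|\frac{\Gamma\big(\frac{\ell-\mu+ik}{2}\big)\,\Gamma\big(\frac{\ell+\mu+3+ik}{2}\big)}{\Gamma(ik)}\right| . \tag{5}$$

If $\mu-\ell$ is a nonnegative even integer, (5) is smooth and nonzero at $k=0$, and we call the wave *resonant*. Otherwise (5) vanishes linearly, and we call the wave *regular*.

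For $m^2>0$, all waves are regular and there is no bound state. For $m^2=0$, there is no bound state, and only the s-wave is resonant, with

$$e_k(x)=\sqrt{\frac2\pi}\;\frac{k\sin kx+\tanh x\cos kx}{\sqrt{1+k^2}} . \tag{6}$$

For $m^2<0$, there is at least one bound state, and the numbers of bound states and resonant waves are finite.

We smear the field at $t=0$ as $\int dx\,(F_1u+F_2\dot u)$. The real functions $F_{1,2}$ come from smooth data and decay exponentially in $x$ together with their derivatives. The continuum part of the smeared field, denoted by $\Phi(F)$, is labelled by

$$F(k)=\int_0^\infty dx\,e_{|k|}(x)\,\big[F_1(x)+ikF_2(x)\big],\qquad F(-k)=\overline{F(k)} .$$

The commutator and the time evolution are then

$$[\Phi(F),\Phi(G)]=i\Omega(F,G),\qquad \Omega(F,G)=\int_0^\infty\frac{dk}{k}\,{\rm Im}(\bar FG),\qquad F_t(k)=e^{ikt}F(k). \tag{7}$$

Let $\hat\Phi(z)$ be the field on the Fock space over $L^2(\mathbb R,dk)$, with vacuum two-point function $\langle z,z'\rangle$, and set $w(k)=[2k(1-e^{-2\pi k})]^{-1/2}$. The three kinds of modes are represented as follows.

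- A bound state is an inverted oscillator on $L^2(\mathbb R)$, with Hamiltonian $H_\gamma=\frac12(P^2-\gamma^2Q^2)$.
- For a regular wave, $\Phi(F)=\hat\Phi(wF)$. This is the Araki-Woods representation [23], in which the Fock vacuum is a thermal state.
- For a resonant wave, $wF$ is square integrable only if the *charge* $q(F)=\sqrt2\,\pi F(0)$ vanishes. We fix a real datum $F_*$ of unit charge and set

$$\Phi(F)=\hat\Phi(ZF),\qquad ZF=w\,\big[F-q(F)\,e^{-\pi k}F_*\big]\in L^2(\mathbb R). \tag{8}$$

To check (8), note that $w^2e^{-\pi k}F_*$ is even while ${\rm Im}\,F$ is odd. The subtraction therefore drops out of ${\rm Im}\langle ZF,ZG\rangle$, evaluated as a principal value. Since $w(k)^2-w(-k)^2=1/(2k)$, we obtain $2\,{\rm Im}\langle ZF,ZG\rangle=\Omega(F,G)$, as required.

For the massless s-wave, (6) shows that $\phi\to\phi+a$ shifts $\Phi(F)$ by $a\,q(F)$. In this case we choose $\Phi(F_*)$ to be a smooth spherically symmetric average of $\phi$ inside the patch.

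Appendix A proves that the algebra so constructed is a factor, and that it agrees with the static patch algebra in the Hilbert space of global dS space. Thus

$$\mathcal A=\mathcal A_{\rm osc}\otimes\mathcal A_{\rm res}\otimes\mathcal B , \tag{9}$$

where the three factors describe the bound states, the resonant waves and the regular waves. By the Riemann-Lebesgue lemma, the thermal state of $\mathcal B$ is mixing:

$$\omega_{\mathcal B}\big(B'\alpha_t(B)\big)\to\omega_{\mathcal B}(B')\,\omega_{\mathcal B}(B)\qquad(t\to\pm\infty). \tag{10}$$

For invariant $B$, taking $B'=B^*$ shows that $B$ has zero variance, so $\mathcal B^\alpha=\mathbb C$. This gives $\mathcal A_{\rm inv}=\mathbb C$ when $M>0$. By (b), it also shows that $\mathcal A$ is always a Type III$_1$ factor.

We will use nothing about $\mathcal B$ except that it is nontrivial and has a thermal state obeying (10). Any decoupled sector with such a state, as usually assumed for the gravitons, may therefore be included in $\mathcal B$. Moreover, if all $m^2>-4$, the first two factors in (9) contain only s-waves. Gauging the rotations as well then replaces $\mathcal B$ by its rotation invariant part and leaves the classification unchanged.

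## 3 Time translation as modular flow

A resonant wave has no evident thermal state, but we now show that it has a thermal weight. Let $\mathcal C$ be the algebra of $n$ copies of such a wave. Then $F$ and $q(F)$ have $n$ components, and $\mathcal C$ is generated by $W(F)=e^{i\Phi(F)}$. We write $Y$ for the $n$ commuting operators $\Phi(F_*)$, and $\omega$ for the Fock vacuum state.

Let $\mathcal C_0$ be the subalgebra generated by the neutral data, $q(F)=0$. For these, $ZF=wF$. Hence $\omega$ is a mixing thermal state on $\mathcal C_0$, and $\mathcal C_0$ is a factor by (b).

From (8),

$$(ZF/w)(k)-\overline{(ZF/w)(-k)}=2q(F)\sinh(\pi k)F_*(k),$$

so $|q(F)|\le C\|ZF\|$. The shift $\theta_a(W(F))=e^{ia\cdot q(F)}W(F)$ is therefore implemented by a Weyl operator on the Fock space. We obtain normal states $\omega_y=\omega\circ\theta_y$, with

$$\omega_y(W(F))=\exp\Big[iy\cdot q(F)-\tfrac12\|ZF\|^2\Big]. \tag{11}$$

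The map $X\mapsto(\theta_y(X))_{y\in\mathbb R^n}$ represents $\mathcal C$ faithfully as the algebra generated by $1\otimes\mathcal C_0$ and $e^{ip\cdot y}\otimes e^{ip\cdot Y}$. This is the standard form of the crossed product of $\mathcal C_0$ by ${\rm Ad}\,e^{ip\cdot Y}$, with $\theta$ as the dual action.

Since $F_{*,t}-F_*$ is neutral, the same holds with $Y$ replaced by $\Phi(F_{*,t})$. The two actions on $\mathcal C_0$ are conjugate under its time evolution. Hence $W(F)\mapsto W(F_t)$ extends to an automorphism $\alpha^0_t$ of $\mathcal C$, which commutes with $\theta$.

By (c),

$$\psi_0(X)=\int d^ny\;\omega_y(X) \tag{12}$$

is a weight. It is invariant under $\alpha^0_t$, under $\theta_a$, and under the reflection $\phi\to-\phi$, so its modular flow $\sigma_s$ commutes with all three. Put $\rho=\alpha^0_{2\pi s}\circ\sigma_s$. By (c), $\rho$ fixes $\mathcal C_0$ pointwise.

The unitary $e^{-ip\cdot Y}\rho(e^{ip\cdot Y})$ is $\theta$ invariant, so it belongs to $\mathcal C_0$. It also commutes with $\mathcal C_0$, because $e^{ip\cdot Y}$ and $\rho(e^{ip\cdot Y})$ implement the same automorphism of $\mathcal C_0$. It is therefore a phase, and the group law in $p$ makes this phase $e^{ip\cdot c}$. Reflection symmetry forces $c=0$. Thus $\rho$ is the identity, and $\psi_0$ is thermal for $\alpha^0$.

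We next restore the slope, which couples only to the massless s-waves. It adds $v\cdot\Phi(J)$ to the Hamiltonian, where $\Phi(J)=\int r^2dr\,d\Omega_2\,\phi$. The datum $J$ is real and has $q(J)=4\pi/3$. The evolution becomes

$$\alpha_t={\rm Ad}\,\Gamma_t\circ\alpha^0_t,\qquad \Gamma_t=e^{i\vartheta(t)}\,W\Big(v\int_0^tds\,J_s\Big), \tag{13}$$

where the real phase $\vartheta$ is fixed by $\dot\Gamma_t=i\Gamma_t\,v\cdot\Phi(J_t)$ and $\Gamma_0=1$. Then $\Gamma_{t+s}=\Gamma_t\alpha^0_t(\Gamma_s)$, and (d) gives a thermal weight $\psi_v$ with $(D\psi_v:D\psi_0)_s=\Gamma_{-2\pi s}$.

Since $\theta_a(\Gamma_t)=e^{4\pi it\,v\cdot a/3}\Gamma_t$, the shift still commutes with $\alpha_t$. The relation $(D(\psi_v\circ\theta_a):D\psi_0)_s=\theta_{-a}(\Gamma_{-2\pi s})$ also gives

$$\psi_v\circ\theta_a=e^{8\pi^2v\cdot a/3}\,\psi_v . \tag{14}$$

Finally, each oscillator has the thermal weight ${\rm Tr}(e^{-2\pi H_\gamma}\,\cdot)$. Taking tensor products, we obtain a thermal weight $\psi$ on $\mathcal A$ for every potential (1).

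If $M>0$, then $\psi$ is a state. In all other cases $\psi(1)=\infty$, by (12), by (14), or because $H_\gamma$ has continuous spectrum. Now $\mathcal A_{\rm obs}$ is the corner of $\widehat{\mathcal A}$ cut out by $E>0$. By (a), it is a Type II$_1$ factor if $M>0$ and a Type II$_\infty$ factor otherwise. This proves the last column of the table.

## 4 Dressed operator from transient field

We now remove the observer's clock. Suppose first that $M\ge0$ and $n\ge1$, so that $\mathcal A=\mathcal C\otimes\mathcal B$, with $\mathcal C$ describing the massless s-waves. We write $\omega_y$ also for $\omega_y\otimes\omega_{\mathcal B}$.

We need the long time behavior of the averaged field. By (8) and (13),

$$\alpha_t(Y)=\hat\Phi(\zeta_t)+v\,d(t),\qquad \zeta_t=wF_*\,(e^{ikt}-e^{-\pi k}),\qquad d(t)=-\int_0^tds\;\Omega(J_s,F_{*,t}).$$

Direct evaluation gives

$$\begin{aligned}
\|\zeta_t\|^2&=\|\zeta_0\|^2+\int_0^\infty dk\,F_*^2\,\frac{1-\cos kt}{k\sinh\pi k},\\
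\|\zeta_t-\zeta_s\|^2&=\int_0^\infty dk\,F_*^2\,\frac{1-\cos k(t-s)}{k\tanh\pi k},\\
d(t)&=-\int_0^\infty dk\,JF_*\,\frac{1-\cos kt}{k^2}.
\end{aligned}$$

In each integral, the coefficient of $1-\cos$ is a constant times $k^{-2}$ plus an integrable function. We have $\int_0^\infty dk\,(1-\cos kt)/k^2=\pi|t|/2$, $F_*(0)^2=1/(2\pi^2)$ and $J(0)F_*(0)=2/(3\pi)$. Hence, with $D=1/(4\pi^2)$,

$${\rm Re}\langle\zeta_t,\zeta_s\rangle=D\min(|t|,|s|)+O(1)\quad(ts\ge0),\qquad d(t)=-\frac{|t|}{3}+O(1), \tag{15}$$

where the errors are uniformly bounded. These are the diffusion and the drift in (2).

Consider the window in field space and the total time spent in it,

$$b=e^{-|Y|^2/2},\qquad h=\int_{-\infty}^\infty dt\;\alpha_t(b). \tag{16}$$

At this stage $h$ is an invariant positive quadratic form which may take infinite values. Since $\alpha_t(Y)$ is Gaussian in the state $\omega_y$,

$$\omega_y(h)=\int_{-\infty}^\infty\frac{dt}{(1+\|\zeta_t\|^2)^{n/2}}\,\exp\left[-\frac{|y+v\,d(t)|^2}{2(1+\|\zeta_t\|^2)}\right]. \tag{17}$$

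By (15), this is finite if and only if $v\ne0$ or $n\ge3$. Assume that one of these holds.

The projection on which $h$ is infinite is then annihilated by every $\omega_y$. It vanishes because (12) is faithful. So $h$ is a positive self-adjoint operator affiliated with $\mathcal A_{\rm inv}$. It has no kernel, because $b$ has none.

We use $h$ to build a clock, following the treatment of integrable weights in [10] and of quantum reference frames in [24]. Work in the standard Hilbert space $\mathcal H$ of $\psi$, where $\alpha_t={\rm Ad}\,U_t$. For $\xi$ in the domain of $h^{-1/2}$, define

$$(\Xi\xi)(t)=\alpha_{-t}(b^{1/2})\,h^{-1/2}\xi . \tag{18}$$

By (16), $\Xi$ extends to an isometry from $\mathcal H$ into $\mathcal H\otimes L^2(\mathbb R)$. It intertwines the commutant $\mathcal A'$ with $\mathcal A'\otimes1$. Therefore

$$\Xi\mathcal A\,\Xi^*=e\,\big(\mathcal A\otimes B(L^2(\mathbb R))\big)\,e,\qquad e=\Xi\,\Xi^* .$$

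Moreover, $(\Xi U_s\xi)(t)=U_s(\Xi\xi)(t+s)$, which reads $\Xi U_s=(U_s\otimes e^{isE})\,\Xi$ with $E=-i\partial_t$. Taking fixed points gives

$$\mathcal A_{\rm inv}\cong e\,\widehat{\mathcal A}\,e,\qquad 0\ne e\in\widehat{\mathcal A}. \tag{19}$$

By (a), $\mathcal A_{\rm inv}$ is a Type II factor.

The isometry also gives the dressing explicitly. The dressed form of [11] is $U_{-t}OU_t$, with $t$ the clock reading. Compressing it by $\Xi$ yields, for every $O\in\mathcal A$, the bounded gauge invariant operator

$$O_{\rm dr}=h^{-1/2}\left[\int dt\;\alpha_t\big(b^{1/2}\,O\,b^{1/2}\big)\right]h^{-1/2},\qquad 1_{\rm dr}=1 . \tag{20}$$

This is the average of $O$ over the period which the field spends in the window. Unlike the time shift $-\delta\phi/\dot\phi_0$, it involves no division by the classical velocity, and for $n\ge3$ it exists when $\dot\phi_0=0$.

It remains to exclude Type II$_1$. Suppose that $\mathcal A_{\rm inv}$ has a normalized trace $\tau$. It is unique, so it is invariant under $\theta_a$. For $g=h(1+h)^{-1}$, we then have $\tau(\theta_a(g))=\tau(g)>0$.

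Now let $|a|\to\infty$, along the direction $-v$ if $v\neq0$. Dominated convergence in (17) gives, for every $y$,

$$\omega_y(\theta_a(g))\le\omega_{y+a}(h)\to0 .$$

The dominating function is $C(1+|t|)^{-n/2}$ when $v=0$, and $\exp[-ct^2/(1+|t|)]$ for large $|a|$ when $v\ne0$. It follows that $\theta_a(g)$ has vanishing limit in the faithful normal functional $\int d^ny\,e^{-|y|^2}\omega_y$. Being positive and bounded by $1$, it tends to zero strongly. Then $\tau(\theta_a(g))\to0$, a contradiction. Hence $\mathcal A_{\rm inv}$ is of Type II$_\infty$, which completes the third and the fourth rows.

We note that $\psi$ has just been shown to be integrable. For such a weight, the trace on the fixed point algebra can be normalized as ${\rm Tr}\big(\int dt\,\alpha_t(X)\big)=\psi(X)$ for $X\ge0$ [10, 25]. Restoring $H$ in (14), we find

$${\rm Tr}\circ\theta_a=\exp\Big[\frac{8\pi^2}{3H^4}\,v\cdot a\Big]\,{\rm Tr},$$

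which is the scaling law of [8]. For $v=0$ and $n\ge3$ the trace is shift invariant, and yet it is infinite.

We turn to the last row, where $M$ has a negative eigenvalue. Choose one bound state, and write $\mathcal A=B(L^2(\mathbb R))\otimes\mathcal N$. By Sections 2 and 3, $\mathcal N$ is a Type III$_1$ factor with a thermal weight.

The oscillator obeys $\alpha_t(P+\gamma Q)=e^{\gamma t}(P+\gamma Q)$. The sign of $P+\gamma Q$ is therefore conserved, while $\gamma^{-1}\log|P+\gamma Q|$ is shifted by $t$ and is an ideal clock. Diagonalizing these two operators identifies $L^2(\mathbb R)$ with $\mathbb C^2\otimes L^2(\mathbb R)$, where $H_\gamma$ generates translations of the second factor. Hence

$$\mathcal A_{\rm inv}\cong M_2(\mathbb C)\otimes\widehat{\mathcal N}, \tag{21}$$

which is a Type II$_\infty$ factor by (a).

## 5 Absence of relational observable for recurrent field

The remaining case is $M\ge0$, $v=0$ and $n=1,2$. Here (17) diverges, so the dressing (20) is not available. We now show that no other construction can succeed.

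The weight is $\psi=\int d^ny\,\omega_y$, and we write $\psi(O)$ for this integral whenever it converges absolutely. Consider operators of the form

$$X=W(G)\,b\otimes B,\qquad B\in\mathcal B, \tag{22}$$

with $G$ arbitrary. They include $b$ itself. Since $X^*X\le\|B\|^2b^2$, the function $\omega_y(X^*X)^{1/2}$ has Gaussian decay in $y$.

Let $G^0$ be the neutral datum $G-q(G)F_*$. Fourier transforming $b$, we obtain

$$W(G)\,b=\int d^np\;\chi(p)\,W(G^0+pF_*),\qquad |\chi(p)|\le Ce^{-|p|^2/4}, \tag{23}$$

where $\chi$ is a shifted Gaussian times a phase linear in $p$. Then (11) gives

$$\psi(X)=(2\pi)^n\chi(0)\,e^{-\|ZG^0\|^2/2}\,\omega_{\mathcal B}(B).$$

Under time evolution, the one-particle vector in (23) becomes $z=e^{ikt}ZG^0+p\,\zeta_t$. We need two estimates.

The first is a local limit theorem. For $O=W(G')\otimes B'$,

$$\lim_{t\to\pm\infty}(2\pi D|t|)^{n/2}\;\omega_y\big(O\,\alpha_t(X)\big)=\omega_y(O)\,\psi(X). \tag{24}$$

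The factor from $\mathcal B$ converges by (10). The factor from $\mathcal C$ is

$$\omega_y(W(G'))\int d^np\;\chi(p)\,\exp\Big[iy\cdot p-\tfrac12\|z\|^2-\langle ZG',z\rangle\Big].$$

To take its limit, observe that $\int dk\,|f||\zeta_t|=o(|t|^{1/2})$ for every $f\in L^2(\mathbb R)$. Indeed, the region $|k|>\delta$ gives a contribution bounded in $t$, and the region $|k|<\delta$ gives at most $\|f1_{|k|<\delta}\|\,\|\zeta_t\|$.

Now put $p=\tilde p\,|t|^{-1/2}$. The observation, (15) and the Riemann-Lebesgue lemma give

$$\|z\|^2\to\|ZG^0\|^2+D|\tilde p|^2,\qquad \langle ZG',z\rangle\to0 .$$

For large $|t|$ the integrand is bounded by $Ce^{-c|\tilde p|^2}$. Dominated convergence and the Gaussian integral over $\tilde p$ give (24).

The second estimate bounds the correlation of two visits to the window. For $t,s$ of the same sign with $|t|\le|s|$, and uniformly in $y$,

$$\big|\omega_y\big(\alpha_t(X)^*\alpha_s(X)\big)\big|\le C\,(1+|t|)^{-n/2}\,(1+|s-t|)^{-n/2}. \tag{25}$$

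To prove it, insert (23) twice, with momenta $p$ and $p'$. The vector $e^{ikt}ZG^0$ has constant norm, and $\|z+z'\|^2\ge\frac12\|z\|^2-\|z'\|^2$. By (11), the left side is therefore at most

$$C\int d^np\,d^np'\;\exp\Big[-\tfrac14\big(|p|^2+|p'|^2\big)-\varepsilon\,\|p'\zeta_s-p\,\zeta_t\|^2\Big]$$

for any $0<\varepsilon\le\frac14$. From (15),

$$\|p'\zeta_s-p\,\zeta_t\|^2\ge D|t|\,|p-p'|^2+D|s-t|\,|p'|^2-c_0\big(|p|^2+|p'|^2\big)$$

for a constant $c_0$. Choosing $\varepsilon c_0\le\frac18$ and integrating over $p-p'$ and $p'$ gives (25).

Recurrence enters through the normalization of the time averages

$$X^\pm_T=\frac1{a_T}\int_0^Tdt\;\alpha_{\pm t}(X),\qquad a_T=\int_0^T\frac{dt}{[2\pi D(1+t)]^{n/2}} .$$

Since $n\le2$, we have $a_T\to\infty$. The average is then governed by late times, and (24) implies

$$\lim_{T\to\infty}\omega_y\big(O\,X^\pm_T\big)=\omega_y(O)\,\psi(X). \tag{26}$$

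Integrating (25) gives

$$\sup_{y,\,T}\;\omega_y\big(X_T^{\pm*}X^\pm_T\big)<\infty . \tag{27}$$

The operators $W(G')\otimes B'$ give a total set of vectors in the GNS space of $\omega_y$. By the bound (27), the limit (26) therefore holds for *every* $O\in\mathcal A$. This allows us to apply it to an invariant operator whose form is unknown.

Let $A\in\mathcal A_{\rm inv}$. Subtracting a $c$-number, we may assume $\psi(Ab)=0$. Invariance of $\psi$ and $A$ gives $\psi(X^*A\,\alpha_t(b))=\psi(\alpha_{-t}(X)^*Ab)$. Averaging over $t$, we obtain

$$\int d^ny\;\omega_y\big(X^*A\,b^+_T\big)=\int d^ny\;\omega_y\big(X_T^{-*}A\,b\big). \tag{28}$$

By the Cauchy-Schwarz inequality and (27), the two integrands are bounded by constant multiples of $\omega_y(X^*X)^{1/2}$ and $\omega_y(b^2)^{1/2}$, respectively. Both bounds are integrable, so we may take $T\to\infty$ using (26):

$$\psi(X^*A)\,\psi(b)=\overline{\psi(X)}\,\psi(Ab)=0 .$$

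Thus $\psi(b\,O^*A)=0$ for every $O=W(G)\otimes B$. The functional $\psi(b\,\cdot)$ is bounded and normal, since it is a norm convergent integral of normal functionals. The equality therefore extends to all $O\in\mathcal A$. Taking $O=A$ and using (e),

$$0=\psi(b\,A^*A)=\psi(A\,b\,A^*).$$

As $\psi$ is faithful and $b$ has no kernel, $A=0$. We conclude that $\mathcal A_{\rm inv}=\mathbb C$, which completes the classification.

## 6 Conclusion

For every potential of the form (1), the scalar fields provide a clock exactly when their random walk is transient. The gauge invariant algebra is then a Type II$_\infty$ factor, and otherwise it is trivial. A Type II$_1$ algebra requires both an observer's clock and positive recurrence. Together, the algebras with and without that clock distinguish all three long time behaviors of the walk.

A slope is one of three sources of transience, the others being an unstable direction and a third massless field. The latter two occur on an exact dS background, so the Type II$_\infty$ structure does not signal isometry breaking. The absence of a normalizable invariant vacuum does not guarantee a clock either, as one or two massless fields show. In addition, nothing changes at $\epsilon_HS\sim1$, since an arbitrarily small slope along a massless direction already gives Type II$_\infty$.

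Our derivation applies to the strict decoupling limit and to potentials of degree at most two. It does not include finite $\epsilon_H$, the end of inflation, or the horizon edge modes of [26]. The criterion can be stated for interacting fields and curved field spaces as well, but there it remains a conjecture.

## Appendix A Hilbert space in global dS space

Here we show that the representation of Section 2 gives the usual static patch algebra, and that this algebra is a factor. It suffices to treat one field. The slope affects only the time evolution and plays no role here.

The slice $t=0$ of the patch is an open hemisphere $\Sigma$ of the equator $S^3$ of Euclidean dS space $S^4$. Expand the field in harmonics of degree $K$ on $S^3$. For $K>{\rm Re}\,\mu$, the operator $-\nabla^2+m^2$ is positive in the corresponding sector on $S^4$. The Bunch-Davies wavefunction is then $\exp(-\nu_K\phi_K^2/2)$, where

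$$\nu_K=2\,\frac{\Gamma\big(\frac{K-\mu+1}{2}\big)\Gamma\big(\frac{K+\mu+4}{2}\big)}{\Gamma\big(\frac{K-\mu}{2}\big)\Gamma\big(\frac{K+\mu+3}{2}\big)}=K+O(1)$$

is the Dirichlet-to-Neumann eigenvalue of a half of $S^4$. The finitely many remaining harmonics are represented on $L^2(\mathbb R)$, and we choose a reference state for them by setting $\nu_K=1$. For $m=0$, this is the Hilbert space used in [8].

The variance of $\phi(f)+\pi(g)$ in this state is

$$C_{\rm gl}(f,g)=\tfrac12\langle f,\nu^{-1}f\rangle+\tfrac12\langle g,\nu g\rangle ,$$

which defines the topology of $H^{-1/2}(S^3)\oplus H^{1/2}(S^3)$. Let $\mathcal K$ be the closure of the smooth data with compact support in $\Sigma$ and finitely many partial waves.

An element of $\mathcal K$ whose symplectic product with all of $\mathcal K$ vanishes is supported on $\partial\Sigma$. It is zero, because no nonzero element of $H^{-1/2}$ is supported on a hypersurface. The symplectic form is thus nondegenerate on $\mathcal K$, and this implies that the static patch algebra is a factor [27].

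Let $C_{\rm st}$ be the variance in the product state of Section 2, with a centered Gaussian state for each oscillator. In each partial wave, the data are related by $F_1=Nrf$ and $F_2=rg$. Exponentially decaying data are $C_{\rm st}$-limits of their cutoffs at large $x$, so it is enough to compare the two states on compactly supported data.

Let $\mathcal K_0$ be the subspace of such data defined by the following finitely many conditions:

- $f$ and $g$ are orthogonal to the harmonics with $K\le{\rm Re}\,\mu$;
- $F_1$ and $F_2$ are orthogonal to the bound states;
- the charge vanishes in each resonant wave.

All these conditions are continuous for $C_{\rm gl}$. The first and the third pair the data with smooth functions on $S^3$. For the second, the field profile of a bound state is $N^\gamma$ times a smooth function, so $f$ is paired with $N^\gamma$ and $g$ with $N^{\gamma-1}$, up to smooth factors. Extended by zero, these belong to $H^{1/2}$ and $H^{-1/2}$, respectively, because $\gamma>0$.

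We claim that $C_{\rm gl}=C_{\rm st}$ on $\mathcal K_0$. Solve $(-\nabla^2+m^2)U=f\,\delta_{S^3}$ on $S^4$, in the sectors $K>{\rm Re}\,\mu$. The value of $U$ on $S^3$ is $(2\nu)^{-1}f$. In terms of the Euclidean static time $t_E\in[0,2\pi)$, each partial wave of $rU$ obeys

$$(-\partial_{t_E}^2+L)\,u=F_1\,\delta(t_E).$$

Its $j$th Fourier coefficient is regular at $x=0$ and bounded at infinity. It therefore equals $(2\pi)^{-1}(j^2+L)^{-1}F_1$, up to a bound state or a resonant zero mode. For $j=0$, the inverse is understood as the limit of the resolvent. The ambiguous terms are orthogonal to $F_1$ on $\mathcal K_0$. Summing over $j$, with the sum over partial waves implied, we obtain

$$\tfrac12\langle f,\nu^{-1}f\rangle=\Big\langle F_1,\frac{\coth\pi\sqrt L}{2\sqrt L}\,F_1\Big\rangle .$$

Similarly, take the solution which is odd under the reflection in $S^3$ and has boundary values $\pm g/2$. Its inward normal derivative is $-\nu g/2$. The same Fourier expansion, now without the $j=0$ term, gives

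$$u=\frac{\sinh\big((\pi-t_E)\sqrt L\big)}{2\sinh\pi\sqrt L}\,F_2\qquad(0<t_E<2\pi)$$

up to bound states. Differentiating at $t_E=0$ yields

$$\tfrac12\langle g,\nu g\rangle=\tfrac12\big\langle F_2,\sqrt L\coth(\pi\sqrt L)\,F_2\big\rangle .$$

The two results add up to $\int_0^\infty dk\,|F|^2\coth(\pi k)/(2k)=\|wF\|^2$ in each wave, which proves the claim.

Since $\mathcal K_0$ is cut out by finitely many continuous conditions, $C_{\rm st}$ extends to a bounded form on $\mathcal K$. Relative to $C_{\rm gl}$, it is represented by a nonnegative operator $1+R$, with $R$ of finite rank. By the uncertainty relation, a null vector of $C_{\rm st}$ has vanishing symplectic product with $\mathcal K$, and so it is zero. Hence $1+R$ is invertible, and the two variances define equivalent norms.

The Araki-Yamagami theorem [28] states that two centered Gaussian states are quasi-equivalent if their variances define equivalent norms and the square roots of their two-point operators differ by a Hilbert-Schmidt operator. Here the two-point operators differ by finite rank. The second condition then follows from the Powers-Størmer inequality $\|S^{1/2}-S'^{1/2}\|_2^2\le\|S-S'\|_1$ [29]. The identity map on Weyl operators therefore extends to an isomorphism of the two von Neumann algebras, as used in (9).

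## References

[1] C. Rovelli, Class. Quant. Grav. 8 (1991) 297.

[2] W. Donnelly and S. B. Giddings, Phys. Rev. D 93 (2016) 024030.

[3] E. Witten, "Gravity and the crossed product," arXiv:2112.12828.

[4] V. Chandrasekaran, R. Longo, G. Penington and E. Witten, "An algebra of observables for de Sitter space," arXiv:2206.10780.

[5] M.-S. Seo, Eur. Phys. J. C 83 (2023) 1003; C. Gomez, arXiv:2302.14747.

[6] J. Kudler-Flam, S. Leutheusser and G. Satishchandran, "Algebraic observational cosmology," arXiv:2406.01669.

[7] E. Witten, "A background independent algebra in quantum gravity," arXiv:2308.03663.

[8] C.-H. Chen and G. Penington, "A clock is just a way to tell the time: gravitational algebras in cosmological spacetimes," arXiv:2406.02116.

[9] A. J. Speranza, "An intrinsic cosmological observer," arXiv:2504.07630.

[10] A. Connes and M. Takesaki, Tôhoku Math. J. 29 (1977) 473.

[11] M.-S. Seo, "Implication of dressed form of relational observable on von Neumann algebra," arXiv:2603.25990.

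[12] B. Allen, Phys. Rev. D 32 (1985) 3136.

[13] J. Kudler-Flam, K. Prabhu and G. Satishchandran, "Vacua and infrared radiation in de Sitter quantum field theory," arXiv:2503.19957.

[14] A. A. Starobinsky and J. Yokoyama, Phys. Rev. D 50 (1994) 6357.

[15] G. Pólya, Math. Ann. 84 (1921) 149.

[16] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, AMS (1997).

[17] K. Thomsen, "The factor type of dissipative KMS weights on graph C*-algebras," arXiv:1808.09661.

[18] M. Takesaki, *Theory of Operator Algebras II*, Springer (2003), Chapters VIII, X and XII.

[19] U. Haagerup, "$L^p$-spaces associated with an arbitrary von Neumann algebra," Colloq. Internat. CNRS 274 (1979) 175.

[20] R. Longo, Commun. Math. Phys. 69 (1979) 195.

[21] U. Haagerup, Math. Scand. 43 (1978) 119.

[22] T. H. Koornwinder, "Jacobi functions and analysis on noncompact semisimple Lie groups," in *Special Functions: Group Theoretical Aspects and Applications*, Reidel (1984).

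[23] H. Araki and E. J. Woods, J. Math. Phys. 4 (1963) 637.

[24] C. J. Fewster, D. W. Janssen, L. D. Loveridge, K. Rejzner and J. Waldron, arXiv:2403.11973.

[25] U. Haagerup, J. Funct. Anal. 33 (1979) 339.

[26] M. S. Klinger, J. Kudler-Flam and G. Satishchandran, arXiv:2601.07910.

[27] H. Araki, J. Math. Phys. 4 (1963) 1343.

[28] H. Araki and S. Yamagami, "On quasi-equivalence of quasifree states of the canonical commutation relations," Publ. RIMS 18 (1982).

[29] R. T. Powers and E. Størmer, Commun. Math. Phys. 16 (1970) 1.
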